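\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[The sharp mass threshold for the SPS equation]{The sharp mass threshold for stable standing waves of the Schr\"odinger-Poisson-Slater equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the standing waves of least energy and prescribed $L^2$-norm $\rho$ for
$$i\psi_t+\Delta\psi-(|x|^{-1}*|\psi|^2)\psi+|\psi|^{p-2}\psi=0\quad\text{in }\R^3 .$$
For the Slater exponent $p=\frac83$ we prove that there is a number $\rho_*$, with $0.14<\rho_*^2<0.28$, such that they exist if and only if $\rho\le\rho_*$. All minimizing sequences are precompact up to translations if and only if $\rho<\rho_*$, and the set of minimizers is orbitally stable for every $\rho\le\rho_*$. The main step is a lower bound for the Coulomb energy of a minimizer, obtained by cutting it along surfaces adapted to its profile. In the last section we show that for every $2<p<3$ there is no minimizer above an explicit mass.
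\end{abstract}

\maketitle

\section{Introduction}
This paper deals with the Schr\"odinger-Poisson equation
\begin{equation}\label{SP}
i\psi_t+\Delta\psi-(|x|^{-1}*|\psi|^2)\psi+|\psi|^{p-2}\psi=0\quad\text{in }\R^3,
\end{equation}
with $2<p<\frac{10}3$. In this range the flow is global in $H^1(\R^3;\C)$ and preserves mass and energy \cite{C}. The value $p=\frac83$ corresponds to Slater's approximation of the exchange energy. A standing wave $\psi=e^{-i\omega t}u(x)$ is given by a solution of
\begin{equation}\label{eq}
-\Delta u+\phi_uu-|u|^{p-2}u=\omega u,\qquad \phi_u=|x|^{-1}*|u|^2 .
\end{equation}
Those of least energy on the sphere $B_\rho=\{u\in H^1(\R^3;\C):\|u\|_2=\rho\}$ solve
\begin{equation}\label{minim}
I_\rho=\inf_{B_\rho}I,\qquad I(u)=\frac12\int|\nabla u|^2+\frac14\int\phi_u|u|^2-\frac1p\int|u|^p .
\end{equation}

Bellazzini and Siciliano \cite{BS1} proved that the minimizing sequences for \eqref{minim} are precompact up to translations, and that the set of minimizers is stable, in two cases: $3<p<\frac{10}3$ with $\rho$ large, and $p=\frac83$ with $\rho$ small. The second case goes back to S\'anchez and Soler \cite{SS}. The range $p\ge3$ was then settled by Jeanjean and Luo \cite{JL}. There is no minimizer for $p=3$, while for $3<p<\frac{10}3$ minimizers exist exactly when $\rho\ge\rho_c$, for some $\rho_c(p)>0$.

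For $2<p<3$ minimizers are known to exist for small $\rho$ \cite{BS2,CDSS}, and to be radial for small $\rho$ \cite{GPV}. What happens for the other values of $\rho$ is listed as an open problem in \cite{JL}, in \cite[Table 1]{CDSS} and, for $p=\frac83$, in \cite{BG}. Since $I_\rho<0$, the only obstruction is that a minimizing sequence may break into pieces which move apart. There are two questions: whether this does happen, and whether a minimizer can exist again at a larger mass once it has happened. We answer both in the Slater case.

\begin{thm}\label{MT}
Let $p=\frac83$. There exists $\rho_*$, with $0.14<\rho_*^2<0.28$, such that
\begin{itemize}
\item[(i)] $I_\rho$ is achieved if and only if $0<\rho\le\rho_*$;
\item[(ii)] all the minimizing sequences for \eqref{minim} are precompact in $H^1(\R^3;\C)$ up to translations if and only if $0<\rho<\rho_*$.
\end{itemize}
In particular, for every $\rho\le\rho_*$ equation \eqref{eq} has a solution $(\omega_\rho,u_\rho)$ with $u_\rho>0$ and $\|u_\rho\|_2=\rho$.
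\end{thm}

Together with \cite{JL}, this determines the range of existence for every exponent considered in \cite{BS1}. Stability holds on the whole of this range. This includes the endpoints $\rho_*$ and $\rho_c$, where some minimizing sequences are not compact and the argument of \cite{CL} does not apply directly.

\begin{thm}\label{stabil}
Let $p\in\{\frac83\}\cup(3,\frac{10}3)$. The set
$$S_\rho=\{u\in B_\rho: I(u)=I_\rho\}$$
is orbitally stable whenever it is not empty.
\end{thm}

For the other exponents below $3$ we answer the first question.

\begin{thm}\label{nonex}
Let $2<p<3$ and $\beta_p=\int_0^1\frac{1-t^{p/2-1}}{1-t}\,dt$. Then $I_\rho$ is not achieved if
$$\rho^4>\frac{64\beta_p}{p}\,\big(p\sqrt{2\pi}\big)^{-\frac{p-2}{3-p}} .$$
\end{thm}

\begin{remark}
For $p\in(2,3)$ different from $\frac83$ we do not prove that the masses admitting a minimizer form an interval. The proof of Theorem \ref{MT} compares explicit constants, and we have carried out this comparison only in the Slater case. We make no claim on uniqueness or symmetry of the minimizers.
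\end{remark}

The proof of Theorem \ref{MT} is based on the quotient
$$\sigma(u)=\frac{\sqrt2\int\phi_u|u|^2}{\|u\|_2^3\,\|\nabla u\|_2},$$
which is invariant under dilations and under multiplication by constants. We show three facts. Along minimizing sequences $\sigma$ can only decrease when the mass increases. A sequence that breaks into pieces has a small value of $\sigma$. A true minimizer has a large value of $\sigma$. It follows that no minimizer exists beyond the first mass at which compactness fails.

Similar questions have been studied for related models. Nonexistence for large mass in Thomas-Fermi-Dirac-von Weizs\"acker theory is due to Lu and Otto \cite{LO}. The idea of cutting a minimizer by a plane and averaging over all planes comes from Frank, Killip and Nam \cite{FKN} and Frank, Nam and Van Den Bosch \cite{FNV}, and Theorem \ref{nonex} is an adaptation of it. Our study of splitting refines a scaling argument of Frank and Nam \cite{FN} for the liquid drop model. In that model the sharp threshold was recently found by Chodosh and Gianocca \cite{CG}, with geometric methods.

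Planes do not give the lower bound on $\sigma$ that we need. We cut instead along the preimages of planes under the map $x+\tau\nabla\log u$, which contracts each bump of $u$. The cost of such a cut is controlled through the equation, by integrations by parts in the spirit of \cite{BE,GS}.

\subsection{Notation}
We write $m=\rho^2$ for the mass, $E(m)=I_{\sqrt m}$, and $I=a+b-c$ with
$$a(u)=\frac12\int|\nabla u|^2,\qquad b(u)=\frac14\int\phi_u|u|^2,\qquad c(u)=\frac1p\int|u|^p .$$
Thus $\sigma=4b/(m^{3/2}a^{1/2})$. A minimizing sequence is called \emph{noncompact} if none of its subsequences converges in $H^1$ up to translations. The constants written in decimal form come from elementary expressions and can be checked by hand.

\medskip
Section 2 collects the general facts on \eqref{minim} and proves the cutting inequality. Theorem \ref{MT} is proved in Section 3, Theorem \ref{stabil} in Section 4 and Theorem \ref{nonex} in Section 5.

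\section{The minimization problem}
Let $2<p<\frac{10}3$. We use the following standard facts, see \cite{BS1,BS2,CDSS,JL}. The function $E$ is finite, continuous and nonpositive. Sequences with bounded mass and energy bounded from above are bounded in $H^1$. Moreover
\begin{equation}\label{sub}
E(m_1+m_2)\le E(m_1)+E(m_2).
\end{equation}
If equality holds in \eqref{sub} with $m_1,m_2>0$, then two almost minimizers placed far apart give a noncompact minimizing sequence for $E(m_1+m_2)$. The converse is the usual concentration-compactness argument.

\begin{lem}\label{cc}
Let $\{u_n\}$ be a noncompact minimizing sequence for $E(m)$ with $\liminf c(u_n)>0$. Up to a subsequence and translations, $u_n\rightharpoonup\bar u$ with $m_1=\|\bar u\|_2^2\in(0,m)$,
\begin{equation}\label{BL}
F(u_n)=F(\bar u)+F(u_n-\bar u)+o(1)\quad\text{for }F=a,\ b,\ c,\ \|\cdot\|_2^2,
\end{equation}
and $I(\bar u)=E(m_1)$, $E(m)=E(m_1)+E(m-m_1)$.
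\end{lem}

\begin{proof}
By \cite[Part II, Lemma I.1]{L} a translated subsequence has a weak limit $\bar u\ne0$, and we may assume convergence almost everywhere. For \eqref{BL} see \cite{BL} and \cite[Lemma 2.2]{ZZ}. If $m_1=m$, then $u_n\to\bar u$ in $L^2$, so $b(u_n)\to b(\bar u)$ and $c(u_n)\to c(\bar u)$. Minimality then gives $a(u_n)\to a(\bar u)$, hence convergence in $H^1$, which is excluded. Finally \eqref{BL} gives $E(m)\ge I(\bar u)+E(m-m_1)$, and we conclude by \eqref{sub}.
\end{proof}

The next two inequalities are classical. The first is the hydrogen bound for the relative motion of two particles, and the second is due to P.-L. Lions (see \cite{CDSS}).

\begin{lem}\label{coul}
For $u\in H^1\setminus\{0\}$ we have $\sigma(u)\le1$ and $\sqrt{2\pi}\int|u|^3\le a(u)+b(u)$.
\end{lem}

\begin{proof}
We may assume $u\ge0$. Let $m=\|u\|_2^2$. We use $\dive(z/|z|)=2/|z|$, integrate by parts and symmetrize in $x,y$ to get
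$$8b=\iint u(x)u(y)\big(u(x)\nabla u(y)-u(y)\nabla u(x)\big)\cdot\frac{x-y}{|x-y|}\,dx\,dy .$$
Since $\int u\nabla u=0$, the Cauchy-Schwarz inequality bounds this by $m(4ma)^{1/2}$. Next, $4\pi\int u^3=\int\nabla\phi_u\cdot\nabla u\le(16\pi b)^{1/2}(2a)^{1/2}$, and $2\sqrt{ab}\le a+b$.
\end{proof}

For $\ell>0$ let $W_\ell(s)=s\coth(s/\ell)$, with $W_\ell(0)=\ell$.

\begin{lem}\label{cut}
Let $u$ be a minimizer for $E(m)$. For every Lipschitz function $g:\R^3\to\R$ and every $\ell>0$,
$$\frac14\iint\frac{W_\ell(g(x)-g(y))}{|x-y|}|u(x)|^2|u(y)|^2dx\,dy\le\frac1{4\ell}\int|\nabla g|^2|u|^2+\ell\beta_p\,c(u).$$
\end{lem}

\begin{proof}
Let $\chi(s)=(1+e^{-2s/\ell})^{-1}$, so that $\chi'=\frac2\ell\chi(1-\chi)$. For $t\in\R$ put $\chi_t=\chi(g-t)$. By \eqref{sub},
$$I(u)\le I(\sqrt{\chi_t}\,u)+I(\sqrt{1-\chi_t}\,u),$$
which reads
\begin{multline*}
\frac12\iint\frac{\chi_t(x)(1-\chi_t(y))}{|x-y|}|u(x)|^2|u(y)|^2dx\,dy\\
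\le\frac1{4\ell}\int\chi'(g-t)|\nabla g|^2|u|^2+\frac1p\int\big(1-\chi_t^{p/2}-(1-\chi_t)^{p/2}\big)|u|^p .
\end{multline*}
All the integrands are nonnegative. We integrate in $t\in\R$, using $\int\chi'=1$ and
$$\int_\R\big(1-\chi^{p/2}-(1-\chi)^{p/2}\big)dt=\ell\beta_p,\qquad\int_\R\chi(s-t)(1-\chi(-t))\,dt=\frac s{1-e^{-2s/\ell}}.$$
The even part of the last function is $\frac12W_\ell(s)$, and the claim follows.
\end{proof}

\section{Proof of the Main Theorem}
In this section $p=\frac83$. Under the dilation $t^{3/2}u(tx)$ the energy becomes $t^2a-t(c-b)$. Minimizing in $t$ we find, with $\xi=m^{2/3}$,
$$E(m)=-m^{5/3}\max\{\Phi(\xi),0\}^2,\qquad\Phi(\xi)=\sup_{\|w\|_2=1}\Big(\frac{c(w)}{2\sqrt{a(w)}}-\frac\xi8\,\sigma(w)\Big).$$
The function $\Phi$ is finite by the Gagliardo-Nirenberg inequality. It is convex and nonincreasing, and by Lemma \ref{coul} its Lipschitz constant is at most $\frac18$. A Gaussian $w$ gives
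\begin{equation}\label{gauss}
\Phi(\xi)\ge\frac9{64\sqrt\pi}-\frac\xi{\sqrt{24\pi}}\ge0.0793-0.1152\,\xi .
\end{equation}
Hence $E<0$ for small masses, and by \eqref{sub} for all masses. So $\Phi>0$ and we can define
$$q(m)=-\frac{E(m)}m=\xi\Phi(\xi)^2,\qquad Z(m)=\frac\xi{8\Phi(\xi)}=\frac m{8\sqrt{q(m)}} .$$
The function $Z$ is continuous and increases strictly from $0$ to $+\infty$. We use it as a measure of the mass. The inequality $E(m)\le2E(m/2)$ becomes
\begin{equation}\label{half}
\Phi(2^{-2/3}\xi)\le2^{1/3}\Phi(\xi),
\end{equation}
and it leads to the constant
$$Z_0=\frac{2^{1/3}-1}{1-2^{-2/3}}=0.70241\ldots$$

\begin{lem}\label{range}
We have $q(m)\le1/(256\pi)$ for all $m$. If $Z(m)\ge0.7$, then $m>0.14$ and $q(m)\ge6.15\cdot10^{-4}$.
\end{lem}

\begin{proof}
The first claim follows from Lemma \ref{coul} and the inequality
$$\tfrac38t^{8/3}\le\sqrt{2\pi}\,t^3+t^2/(256\pi),\qquad t\ge0 .$$
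If $Z\ge0.7$, then \eqref{gauss} gives $\xi\ge5.6\,(0.0793-0.1152\,\xi)$. Thus $\xi>0.2699$ and $m>0.14$. On $[0.179,\,0.285]$ the function $\xi(0.0793-0.1152\,\xi)^2$ is log-concave, and it exceeds $6.15\cdot10^{-4}$ at both endpoints. Since $0.285>2^{2/3}\cdot0.179$ and $q(2m)\ge q(m)$, the lower bound on $q$ holds for all $\xi\ge0.179$.
\end{proof}

We say that $\sigma_0$ is a \emph{limit value at $m$} if $\sigma(u_n)\to\sigma_0$ along some minimizing sequence for $E(m)$.

\begin{lem}\label{slope}
\begin{itemize}
\item[(i)] A minimizer $u$ for $E(m)$ satisfies $a=mq$, $b=ra$ and $c=(2+r)a$, where $r=2Z(m)\sigma(u)$.
\item[(ii)] If $\sigma_0$ is a limit value at $m$, then $Z(m)\sigma_0\le Z_0$.
\item[(iii)] If $\sigma_0'$ and $\sigma_0$ are limit values at $m'$ and $m$, with $m'<m$, then $\sigma_0\le\sigma_0'$.
\end{itemize}
\end{lem}

\begin{proof}
For a minimizer, dilation gives $2a=c-b$, so $E(m)=-a$. The definitions of $\sigma$ and $Z$ then give (i).

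If $\{u_n\}$ is minimizing, then $c(u_n)>b(u_n)$ for large $n$ and $I(u_n)\ge-(c-b)^2/(4a)\ge E(m)$. Hence $u_n/\sqrt m$ is a maximizing sequence for $\Phi(\xi)$, and therefore
$$\Phi(\xi')\ge\Phi(\xi)+\frac{\sigma_0}8(\xi-\xi')\quad\text{for all }\xi'>0 .$$
Taking $\xi'=2^{-2/3}\xi$ and using \eqref{half} we get (ii). Adding to this inequality the analogous one at $m'$ we get (iii).
\end{proof}

We turn to the sequences that split. For $Z\ge Z_0$ let
$$\Theta(Z)=\tfrac12\sqrt{1+4.1\,(Z-Z_0)} .$$

\begin{prop}\label{split}
Suppose that $E(m)$ has a noncompact minimizing sequence, and let $Z=Z(m)$. Then there is $\epsilon\in[0,1)$ such that
\begin{equation}\label{eps}
E(m)=E\big(\tfrac{1+\epsilon}2m\big)+E\big(\tfrac{1-\epsilon}2m\big),\qquad Z\ge Z_0+0.736\,\epsilon^2 .
\end{equation}
Moreover, along a subsequence $\sigma(u_n)$ converges to a limit not larger than $\Theta(Z)$.
\end{prop}

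\begin{proof}
Since $E(m)<0$, Lemma \ref{cc} applies. It gives the equality in \eqref{eps}, with $\{m_1,m-m_1\}=\{\frac{1\pm\epsilon}2m\}$. Set
$$\varphi(x)=\frac{\Phi(2^{-2/3}\xi x)}{2^{1/3}\Phi(\xi)},\qquad x_\pm=(1\pm\epsilon)^{2/3},\qquad j=\frac{Z_0}2 .$$
The equality becomes
\begin{equation}\label{two}
2=(1+\epsilon)^{5/3}\varphi(x_+)^2+(1-\epsilon)^{5/3}\varphi(x_-)^2 .
\end{equation}
The function $\varphi$ is positive and convex, with Lipschitz constant at most $Z/2$. By \eqref{half} we have $\varphi(1)\le1$, and $\varphi(2^{2/3})=2^{-1/3}=1-j(2^{2/3}-1)$.

If $\epsilon=0$, then $\varphi(1)=1$, and the Lipschitz bound gives $Z\ge Z_0$.

Let $\epsilon>0$ and $y=1-x_-\in(0,\epsilon]$. By convexity $\varphi(x_+)\le1+j-jx_+$, and by the Lipschitz bound $\varphi(x_-)\le1+\frac Z2y$. So \eqref{two} implies
\begin{equation}\label{twob}
2\le\mathcal F(\epsilon)+(1-\epsilon)^{5/3}(Z-Z_0)\,y\Big(1+\frac{Z+Z_0}4y\Big),
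\end{equation}
where
$$\mathcal F(\epsilon)=\sum_\pm\Big((1+j)^2(1\pm\epsilon)^{5/3}-2j(1+j)(1\pm\epsilon)^{7/3}+j^2(1\pm\epsilon)^3\Big).$$
For $k\ge2$ we have $\binom{5/3}{2k}>0>\binom{7/3}{2k}$. The binomial series therefore gives
$$\mathcal F(\epsilon)=2-d\epsilon^2+\sum_{k\ge2}d_k\epsilon^{2k},\qquad d=4j-\tfrac{10}9-\tfrac89j^2>0.184,\quad d_k>0 .$$
Since $\mathcal F(1)=2$, we have $\sum d_k=d$, and so $\mathcal F(\epsilon)\le2-d\epsilon^2(1-\epsilon^2)$. Inserting this in \eqref{twob} and dividing by $1-\epsilon$,
$$d\epsilon^2(1+\epsilon)\le(Z-Z_0)\,y(1-y)\Big(1+\frac{Z+Z_0}4y\Big).$$
In particular $Z>Z_0$. If $Z\le3$, the last bracket is at most $1+\epsilon$, and we get $4d\epsilon^2\le Z-Z_0$. If $Z>3$, the inequality in \eqref{eps} is trivial.

Finally we apply $\sigma\le1$ to $\bar u$ and to $u_n-\bar u$. By \eqref{BL} and the Cauchy-Schwarz inequality,
$$4b(u_n)\le\big(m_1^3+(m-m_1)^3\big)^{1/2}a(u_n)^{1/2}+o(1).$$
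Since $a(u_n)$ is bounded away from zero, $\limsup\sigma(u_n)\le\frac12\sqrt{1+3\epsilon^2}$. This is at most $\Theta(Z)$, because $3/0.736<4.1$.
\end{proof}

The opposite estimate for true minimizers is the core of the paper. Let
$$\Sigma(Z)=\frac{Z-0.404}{0.8\,Z}.$$

\begin{prop}\label{conn}
Let $u$ be a minimizer for $E(m)$ and suppose that $Z=Z(m)\ge0.7$. Then $\sigma(u)\ge\Sigma(Z)$ and $Z<0.966$.
\end{prop}

The proof needs some preparation. Since $|u|$ is also a minimizer, with the same values of $a,b,c$, we may assume $u\ge0$. Then $u$ solves $-\Delta u+Vu=0$ with $V=\phi_u-u^{2/3}-\omega$, and by elliptic regularity it is bounded, smooth and positive.

As $V$ is bounded, the Harnack inequality and interior $W^{2,s}$ estimates give $\|u\|_{C^{1,1/2}(B(x,2))}\le Cu(x)$, with $C$ independent of $x$. Hence $V$ is bounded in $C^{1,1/2}(B(x,2))$ uniformly in $x$, and the Schauder estimates give $\|u\|_{C^3(B(x,1))}\le Cu(x)$. So the derivatives of $\log u$ of orders one, two and three are bounded on $\R^3$. This justifies the integrations by parts below, where all the vector fields and their divergences are integrable.

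We normalize $u$ by writing
$$u(x)=\sqrt m\,\eta^{3/2}U(\eta x),\qquad\eta^2=\tfrac43q(m),\qquad\Lambda=\frac m\eta=4\sqrt3\,Z .$$
Then $P=U^2$ is a probability density, and we put $\av{F}=\int FP$. Let
$$v=-\log U,\quad H=\nabla^2v,\quad h=\Delta v,\quad G=|\nabla v|^2,\quad f=m^{1/3}\eta^{-1}U^{2/3}.$$
Equation \eqref{eq} becomes
\begin{equation}\label{EL}
h-G=f-\Lambda\phi_U+\text{const}.
\end{equation}
With $r=2Z\sigma(u)$, Lemma \ref{slope}(i) and the definition of $f$ give
\begin{equation}\label{means}
\av G=\tfrac32,\qquad\av f=4+2r,\qquad\Lambda\av{\phi_U}=3r,\qquad\Lambda P=\eta^2f^3 .
\end{equation}

\begin{lem}\label{hess}
If $Z\ge0.7$, the quantity $J=\av{|H|^2}$ satisfies
$$5.2\,J\le12.88+10.94\,r-4r^2 .$$
\end{lem}

\begin{proof}
Let $K_1=\av{h^2}$, $K_2=\av{hG}$ and $K_3=\av{G^2}$. We integrate the divergences of $P\nabla v$, $Pf\nabla v$, $PG\nabla v$ and $P(H\nabla v-h\nabla v)$, using $\nabla P=-2P\nabla v$ and $\nabla f=-\frac23f\nabla v$. This yields
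\begin{gather*}
\av h=2\av G=3,\qquad\av{fh}=\tfrac83\av{fG},\\
\av{H\nabla v\cdot\nabla v}=K_3-\tfrac12K_2,\qquad J=K_1-3K_2+2K_3 .
\end{gather*}
Now multiply \eqref{EL} by $P(h-2G)=-\frac12\Delta P$ and integrate. The left side gives $K_1-3K_2+2K_3=J$. Since $-\Delta\phi_U=4\pi P$, we obtain
\begin{equation}\label{boch}
J=\tfrac14\av{fh}-\kappa\av{f^3},\qquad\kappa=2\pi\eta^2 .
\end{equation}
By Lemma \ref{range}, $\kappa\ge0.00515$.

Let $A_0$ denote the traceless part of a matrix $A$. For every $\delta\in\R$ the identities above give
$$\av{|(H+\delta\nabla v\otimes\nabla v)_0|^2}=\tfrac23K_1-\big(3+\tfrac53\delta\big)K_2+\big(2+2\delta+\tfrac23\delta^2\big)K_3 .$$
We take $\delta=\frac8{45}$ and set $X=h-\frac13G$. Then
\begin{align*}
\tfrac{11}5J-\av{X^2}&=\tfrac65K_1-\tfrac{89}{15}K_2+\tfrac{193}{45}K_3\\
&=\tfrac95\av{|(H+\delta\nabla v\otimes\nabla v)_0|^2}+\tfrac{37}{3375}K_3\ge0 .
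\end{align*}
Also $\av X=\frac52$, and by \eqref{boch} $\av{fX}=\frac78\av{fh}=\frac72(J+\kappa\av{f^3})$. Therefore
\begin{align*}
(\av f-5)^2\le\av{(f-2X)^2}&\le\av{f^2-14\kappa f^3}-14J+\tfrac{44}5J\\
&\le\frac{\av f}{56\kappa}-5.2\,J .
\end{align*}
In the last step we used $f\ge0$ and $f-14\kappa f^2\le1/(56\kappa)$. Since $1/(56\kappa)\le3.47$ and $\av f=4+2r$, the lemma follows.
\end{proof}

From now on
$$\ell=\tfrac38,\qquad T(x)=x-\tfrac23\nabla v(x).$$
For $Y\in\R^3$ let $\overline W(Y)=\int_0^1W_\ell(t|Y|)\,dt$. This is the average of $W_\ell(\nu\cdot Y)$ over the unit vectors $\nu$.

\begin{lem}\label{kernel}
We have
$$\iint\frac{\overline W(T(x)-T(y))}{|x-y|}P(x)P(y)\,dx\,dy\ge\frac12-0.22\,\av{\phi_U}.$$
\end{lem}

\begin{proof}
For $s\ge0$ and $0\le\vartheta\le1$ we have
\begin{equation}\label{huber}
s\coth s\ge\vartheta s+1-\vartheta^2 .
\end{equation}
Indeed, the maximum in $\vartheta$ of the right side is $s$ for $s\ge2$ and $1+s^2/4$ for $s\le2$. The function $(s\coth s-1)/s^2=\sum_{k\ge1}2/(s^2+\pi^2k^2)$ is decreasing, and it exceeds $\frac14$ at $s=2$.

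Given $\mu\in(0,1]$, we apply \eqref{huber} with $s=t|Y|/\ell$ and
$$\vartheta=\min\Big\{1,\frac t{\sqrt3\,\mu}\Big\}\ \text{ if }\mu^2\le\tfrac13,\qquad\vartheta=\tfrac32(1-\mu^2)t\ \text{ if }\mu^2\ge\tfrac13 .$$
Integrating over $t\in[0,1]$ we get
\begin{equation}\label{Wbar}
\overline W(Y)\ge\tfrac12(1-\mu^2)|Y|+\ell\,\Omega(\mu),
\end{equation}
where $\Omega(\mu)=2\mu/\sqrt3$ in the first case and $\Omega(\mu)=1-\frac34(1-\mu^2)^2$ in the second.

Let $z=x-y$ and $R=|z|$. We choose $\mu=9/(9+4R)$ and introduce the bounded odd field $k(z)=(1-\mu^2)z/R^2$. A computation gives
$$R(1-z\cdot k)=\tfrac94\mu(1-\mu),\qquad R\dive k=\tfrac49\mu(1+\mu+2\mu^2).$$
By \eqref{Wbar},
$$\frac{\overline W(T(x)-T(y))}R\ge\frac12\,k(z)\cdot(T(x)-T(y))+\frac{\ell\,\Omega(\mu)}R .$$
Since $P\nabla v=-\frac12\nabla P$, an integration by parts gives
$$\iint k(z)\cdot(\nabla v(x)-\nabla v(y))P(x)P(y)=\iint\dive k(z)\,P(x)P(y).$$
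So the integral in the statement is at least $\frac12-\iint R^{-1}Q(\mu)P(x)P(y)$, with
$$Q(\mu)=\tfrac98\mu(1-\mu)+\tfrac4{27}\mu(1+\mu+2\mu^2)-\tfrac38\Omega(\mu).$$

It remains to check that $Q\le0.22$ on $[0,1]$. Let $\mu_0=1/\sqrt3$. We have
$$Q'(\mu)=\begin{cases}\frac{275}{216}-\frac{\sqrt3}4-\frac{211}{108}\mu+\frac89\mu^2,&\mu\le\mu_0,\\[3pt]
\frac{275}{216}-\frac{665}{216}\mu+\frac89\mu^2+\frac98\mu^3,&\mu\ge\mu_0 .\end{cases}$$
On $[0,\mu_0]$ the function $Q'$ decreases to $Q'(\mu_0)=0.0084\ldots>0$, so there $Q\le Q(\mu_0)<0.217$. On $[\mu_0,1]$ the function $Q'$ is convex, and $Q'(0.6)<0$. Hence $Q'<0.01$ and $Q<0.218$ on $[\mu_0,0.6]$. On $[0.6,1]$, $Q'$ can change sign only from negative to positive, so the maximum of $Q$ is taken at an endpoint. Finally $Q(1)=\frac{47}{216}<0.218$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{conn}]
We apply Lemma \ref{cut} with the Lipschitz function $g(x)=\nu\cdot T(\eta x)$, divide by $m\eta^2$, and average over the unit vectors $\nu$. Since $\av h=3$,
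$$\tfrac13\av{|DT|^2}=\tfrac13\av{|\mathrm{Id}-\tfrac23H|^2}=\tfrac4{27}J-\tfrac13 .$$
Moreover $c(u)/(m\eta^2)=\frac34(2+r)$. By Lemma \ref{kernel} we obtain
$$\frac\Lambda4\Big(\frac12-0.22\av{\phi_U}\Big)\le\frac23\Big(\frac4{27}J-\frac13\Big)+\frac9{32}\beta_{8/3}(2+r).$$
Here $\beta_{8/3}=3-\frac\pi{2\sqrt3}-\frac32\log3=0.44518\ldots$, so $\frac9{32}\beta_{8/3}<0.1253$. Also $\frac8{81}<0.019\cdot5.2$. Using \eqref{means} and Lemma \ref{hess},
\begin{align*}
\frac{\sqrt3}2Z&\le0.165\,r+0.019\,(12.88+10.94\,r-4r^2)-\tfrac29+0.1253\,(2+r)\\
&\le0.3491+0.3462\,r-0.076\,(r-1)^2 .
\end{align*}
Thus $Z\le0.404+0.4\,r=0.404+0.8\,Z\sigma(u)$, which is the first claim. By Lemma \ref{slope}(ii) it follows that $Z\le0.404+0.8\,Z_0<0.966$.
\end{proof}

The bounds of Propositions \ref{split} and \ref{conn} are incompatible, in the sense that
\begin{equation}\label{gap}
\Theta(Z)<\Sigma(Z)\qquad\text{for }Z_0\le Z\le0.966 .
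\end{equation}
Indeed, \eqref{gap} says that $0.404+0.8\,Z\Theta(Z)<Z$. The left side is convex for $Z\ge Z_0$, because its second derivative has the sign of $1+4.1(Z-Z_0)-1.025\,Z>0$. It is smaller than $0.686$ at $Z=Z_0$ and smaller than $0.962$ at $Z=0.966$.

\begin{proof}[Proof of Theorem \ref{MT}]
Let $\mathcal N$ be the set of masses which admit a noncompact minimizing sequence. A mass without minimizers belongs to $\mathcal N$, so by Proposition \ref{conn} the set $\mathcal N$ contains every $m$ with $Z(m)\ge0.966$. Define
$$m_*=\inf\mathcal N,\qquad\rho_*=\sqrt{m_*},\qquad Z_*=Z(m_*).$$
By Proposition \ref{split}, $Z_0\le Z_*\le0.966$. Lemma \ref{range} gives
$$0.14<m_*=8Z_*\sqrt{q(m_*)}\le\frac{0.966}{2\sqrt\pi}<0.28 .$$

\emph{Case $m<m_*$.} Since $m\notin\mathcal N$, every minimizing sequence is precompact up to translations, and a minimizer exists.

\emph{Case $m>m_*$.} Suppose that $u$ is a minimizer, and choose $m'\in\mathcal N$ with $m'<m$. By Proposition \ref{split} there is a limit value $\sigma_0'\le\Theta(Z(m'))$ at $m'$. Lemma \ref{slope}(iii) and Proposition \ref{conn} give $Z(m)<0.966$ and
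$$\Sigma(Z(m))\le\sigma(u)\le\sigma_0'\le\Theta(Z(m'))\le\Theta(Z(m)).$$
This contradicts \eqref{gap}. So there is no minimizer, and $m\in\mathcal N$.

\emph{Case $m=m_*$.} Let $m_n\uparrow m_*$ and let $u_n$ be a minimizer for $E(m_n)$. The sequence $\sqrt{m_*/m_n}\,u_n$ is minimizing for $E(m_*)$. For large $n$ we have $Z(m_n)\ge0.7$, so Proposition \ref{conn} and \eqref{gap} give
$$\liminf\sigma(u_n)\ge\Sigma(Z_*)>\Theta(Z_*).$$
By Proposition \ref{split} this sequence cannot be noncompact. Hence $E(m_*)$ is achieved.

It remains to see that $m_*\in\mathcal N$. Every $m>m_*$ satisfies \eqref{eps} with some $\epsilon$. For $m$ close to $m_*$ we have $\epsilon^2\le\frac12$, because $(Z_*-Z_0)/0.736<0.36$. Letting $m\downarrow m_*$, we find that equality holds in \eqref{sub} for two positive masses with sum $m_*$. So $m_*\in\mathcal N$.
\end{proof}

\section{The orbital stability}
Let $\dist$ denote the distance in $H^1(\R^3;\C)$. The set $S_\rho$ is \emph{orbitally stable} if for each $\varepsilon>0$ there is $\delta>0$ with the following property: every solution of \eqref{SP} with $\dist(\psi(0),S_\rho)<\delta$ satisfies $\dist(\psi(t),S_\rho)<\varepsilon$ for all $t>0$. We use a local form of the argument of Cazenave and Lions \cite{CL}.

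\begin{lem}\label{local}
Let $S_\rho\ne\emptyset$. Suppose that there are a functional $F$, uniformly continuous on $\{\dist(\cdot,S_\rho)\le\varepsilon_0\}$ for some $\varepsilon_0>0$, and a number $F_0<\inf_{S_\rho}F$, such that no noncompact minimizing sequence satisfies $F(u_n)\ge F_0$ for all $n$. Then $S_\rho$ is orbitally stable.
\end{lem}

\begin{proof}
The set $S_\rho$ is bounded. If it is not stable, then by continuity in time we find an arbitrarily small $\varepsilon>0$, solutions $\psi_n$ and times $t_n$ with
$$\dist(\psi_n(0),S_\rho)\to0,\qquad\dist(\psi_n(t_n),S_\rho)=\varepsilon .$$
By the conservation laws, $u_n=\rho\,\psi_n(t_n)/\|\psi_n(t_n)\|_2$ is a minimizing sequence and $\dist(u_n,S_\rho)\to\varepsilon$. If $\varepsilon$ is small enough, then $F(u_n)\ge F_0$ for large $n$. So a subsequence converges, up to translations, to an element of $S_\rho$. This is impossible, since $S_\rho$ is invariant under translations.
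\end{proof}

\begin{proof}[Proof of Theorem \ref{stabil}]
Let $p=\frac83$. For $\rho<\rho_*$ there are no noncompact minimizing sequences, and we take $F$ constant. For $\rho=\rho_*$ we take $F=\sigma$, which is uniformly continuous near $S_\rho$ because $a$ is a positive constant on $S_\rho$. By Propositions \ref{split} and \ref{conn} and by \eqref{gap}, any $F_0$ with $\Theta(Z_*)<F_0<\Sigma(Z_*)$ is admissible.

Let $3<p<\frac{10}3$. We take $F=c$. On $S_\rho$ we have $a+b\le c$. By Lemma \ref{coul} and the Sobolev inequality, $\|u\|_3^3\le Cc(u)$ and $\|u\|_6^6\le Cc(u)^3$. Interpolation gives $c(u)\le Cc(u)^{(2p-3)/3}$. The exponent is larger than $1$, so $\inf_{S_\rho}c>0$.

Suppose that a noncompact minimizing sequence has $c(u_n)\ge F_0>0$. Let $\bar u$ and $m_1$ be as in Lemma \ref{cc}, and let $m_2=m-m_1$. As in \cite{BS1,JL} we use the scaling $u_t=t^2u(t\,\cdot)$, which multiplies the mass by $t$ and satisfies $I(u_t)<t^3I(u)$ for $t>1$. We apply it to $\bar u$ and to a minimizing sequence for $E(m_2)$. Since $E\le0$, we get
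$$\frac{m_1}mE(m)<E(m_1),\qquad\frac{m_2}mE(m)\le E(m_2).$$
The sum of these inequalities contradicts Lemma \ref{cc}. So Lemma \ref{local} applies.
\end{proof}

\section{Application to the range $2<p<3$}
In this last section we use Lemma \ref{cut} with flat cuts, as in \cite{FKN,FNV}.

\begin{proof}[Proof of Theorem \ref{nonex}]
Let $u$ be a minimizer for $E(m)$. In Lemma \ref{cut} we take $g(x)=\nu\cdot x$, use $W_\ell(s)\ge|s|$, and average over the unit vectors $\nu$. The average of $|\nu\cdot z|$ is $|z|/2$, so
$$\frac{m^2}8\le\frac m{4\ell}+\ell\beta_p\,c(u)\qquad\text{for all }\ell>0 .$$
The best choice of $\ell$ gives $m^2\le64\beta_p\,c(u)/m$.

On the other hand $I(u)\le0$, so Lemma \ref{coul} gives $\sqrt{2\pi}\,\|u\|_3^3\le c(u)$. By H\"older's inequality,
$$p\,c(u)\le m^{3-p}\|u\|_3^{3(p-2)}\le m^{3-p}\Big(\frac{c(u)}{\sqrt{2\pi}}\Big)^{p-2},$$
that is,
$$\frac{p\,c(u)}m\le\big(p\sqrt{2\pi}\big)^{-\frac{p-2}{3-p}}.$$
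Since $m^2=\rho^4$, the two estimates prove the theorem.
\end{proof}

\end{document}
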